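\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A Short Proof of Polynomial Paths to Stability under Consistent Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We consider coalition formation games with correlated preferences, in which generation and domination rules limit the deviations available in each state. Hoefer and Wagner proved that if the rules are consistent, then from any initial state one can compute in polynomial time a polynomially long improvement sequence that ends in a stable state. We give a shorter proof of this theorem. It uses one priority rule: replace a current coalition by a heavier one whenever possible, and otherwise make an arbitrary improvement step. The resulting sequence has at most $2nd^2$ steps, where $n$ is the number of agents and $d$ the number of distinct coalition weights.
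\end{abstract}

\section{Introduction}

Stable matching is a standard model for markets in which workers, students or buyers find partners without central coordination. In many such markets two agents cannot match even though both would gain. They may not know each other, or they may be unwilling to hurt a friend. Locally stable~\cite{AV09}, socially stable~\cite{AIKMP13} and friendship matching~\cite{ABH13} model restrictions of this kind. In each case one can ask whether the permitted deviations can lead to a stable state, and how many of them are needed.

For correlated preferences, Hoefer and Wagner~\cite{HW14} answered these questions in a common framework, \emph{coalition formation games with constraints}. Their main theorem states that games with \emph{consistent} rules have short paths to stability from every initial state, and that such paths can be found efficiently. In this paper we give a simpler proof of that theorem.

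\subsubsection*{Contribution and Outline}
Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:main} contains the proof, which relies on no earlier result.

The proof in~\cite{HW14} translates the game into a marking process on an object movement hypergraph and verifies the translation in both directions. It then runs two phases. The first improves the existing markings by two kinds of moves. The second repeatedly creates a reachable marking of maximum weight, and needs the further argument that markings chosen in this order are never lost.

We work directly with states and search for one kind of move, a \emph{chain} of steps that replaces current coalitions by a single heavier one. If no such chain exists, a short induction shows that no improvement sequence can ever delete a current coalition. We then take an \emph{arbitrary} step and continue with the same rule. The states in which this happens grow strictly, so there are at most $n$ of them, and one potential function bounds all other rounds. The hypergraph, its simulation lemma and the greedy second phase are no longer needed. The bound is $2nd^2 \le 2nm^2$ for $m$ possible coalitions, which recovers the $O(nm^2)$ bound of~\cite{HW14}. For games without generation rules, the search disappears as well (Corollary~\ref{cor:local}).

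\subsubsection*{Related Work}
Paths to stability in two-sided markets go back to Roth and Vande Vate~\cite{RV90}. Ackermann et al.~\cite{AGMRV11} analyze convergence times, including the correlated case. Their two-phase procedure for two-sided markets also begins by giving priority to agents that are already matched. For locally stable matching with correlated preferences, Hoefer~\cite{H13} constructs polynomial paths by means of an edge movement graph. He also shows that random dynamics can take exponential time, so some control over the steps is necessary.

The closest work is~\cite{HW14}, which extends Hoefer's construction, and we take several ideas from it. The consequences of consistency in Lemma~\ref{lem:step} are observed there. Our chains correspond to the moves of its first phase, which are likewise paid for by an increase in weight. It also states, with a brief justification, that the coalitions surviving this phase are permanent. Lemma~\ref{lem:permanent} is a version of that statement with a full proof. The new point is that this statement can be applied every time the search fails, and that it then bounds the whole process. The framework is developed further by Hoefer, Vaz and Wagner~\cite{HVW18}. We did not have the full text of that article, and our comparisons refer to the proof in~\cite{HW14}.

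\subsection{Preliminaries}
\label{sec:prelim}

We use the model of~\cite{HW14}. There are $n$ \emph{agents} and a family $\cC$ of $m \ge 1$ nonempty sets of agents, the possible \emph{coalitions}. Preferences are \emph{correlated}: every member of $C \in \cC$ receives the same \emph{weight} $w(C) > 0$. Let $d \le m$ be the number of distinct weights. Two coalitions \emph{overlap} if they share an agent. A \emph{state} is a set $\cS \subseteq \cC$ of pairwise disjoint coalitions, so $|\cS| \le n$.

The constraints consist of a set $\cC_g \subseteq \cC$ of \emph{self-generating} coalitions, a set $T$ of \emph{generation rules}, and a set $D$ of \emph{domination rules}. Each rule is a pair $(\cT,C)$ with $\cT \subseteq \cC$ and $C \in \cC$. For a set $\cS \subseteq \cC$, a coalition $C$ is
\begin{itemize}
\item a \emph{candidate} if $C \notin \cS$, and either $C \in \cC_g$ or some $(\cT,C) \in T$ has $\cT \subseteq \cS$;
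\item \emph{dominated} if some $(\cT,C) \in D$ has $\cT \subseteq \cS$;
\item \emph{blocking} if it is a candidate and is not dominated.
\end{itemize}
The set $D$ always contains the \emph{weight rules} $(\{X\},C)$ for all distinct overlapping coalitions $X,C$ with $w(X) \ge w(C)$. An \emph{improvement step} in state $\cS$ inserts a blocking coalition $C$ and deletes all coalitions that are dominated in $\cS \cup \{C\}$. A state with no blocking coalition is \emph{stable}.

\begin{definition}
The generation rules are \emph{consistent} if each has the form $(\{P\},C)$, where $P$ overlaps $C$. The domination rules are \emph{consistent} if, for each $(\cT,C) \in D$, we have $C \notin \cT$ and some member of $\cT$ overlaps $C$.
\end{definition}

\section{Correlated Preferences}
\label{sec:main}

\subsection{Games with Consistent Rules}

The following is Theorem~1 of~\cite{HW14}, with an explicit bound.

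\begin{theorem}\label{thm:main}
Consider a correlated coalition formation game with constraints whose generation and domination rules are consistent. From any initial state, a stable state can be reached in at most $2nd^2$ improvement steps. Such a sequence can be computed in time polynomial in $n$, $m$, $|T|$ and $|D|$.
\end{theorem}

\begin{proof}
Consistency enters the proof only through the following two facts.

\begin{lemma}\label{lem:step}
Let $C$ be blocking for a state $\cS'$.
\begin{enumerate}
\item[(a)] Inserting $C$ deletes exactly the members of $\cS'$ that overlap $C$, and each of them is strictly lighter than $C$.
\item[(b)] For every $\cS \subseteq \cS'$, the coalition $C$ is blocking for $\cS$, or it is blocking for $\cS \cup \{P\}$ for some $P \in \cS' \setminus \cS$ that overlaps $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X \in \cS'$ overlap $C$. No weight rule dominates $C$ in $\cS'$, so $w(X) < w(C)$, and the weight rule $(\{C\},X)$ deletes $X$. Conversely, let $X$ be deleted by a rule $(\cT,X)$. By consistency, $\cT \subseteq (\cS' \cup \{C\}) \setminus \{X\}$ and some $Y \in \cT$ overlaps $X$. If $X = C$, then $C$ would be dominated in $\cS'$. Hence $X \in \cS'$, and since the members of $\cS'$ are pairwise disjoint, $Y = C$.

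(b) In every subset of $\cS'$, the coalition $C$ is absent and undominated. If it is a candidate for $\cS$, it is therefore blocking for $\cS$. Otherwise it is generated by a rule $(\{P\},C)$ with $P \in \cS' \setminus \cS$ overlapping $C$, and it is blocking for $\cS \cup \{P\}$. \qed
\end{proof}

Fix a state $\cS$, and call a coalition \emph{free} if it overlaps no member of $\cS$. A \emph{chain} for $\cS$ is a sequence $C_1,\ldots,C_k$ with $k \ge 1$ such that $C_1$ is blocking for $\cS$ and, for every $i < k$,
\[
C_i \text{ is free,} \qquad C_{i+1} \text{ overlaps } C_i, \qquad C_{i+1} \text{ is blocking for } \cS \cup \{C_i\}.
\]
The chain \emph{hits} $\cS$ if $C_k$ is not free.

By Lemma~\ref{lem:step}(a), inserting $C_1,\ldots,C_k$ in this order is an improvement sequence, and the state after $i < k$ steps is $\cS \cup \{C_i\}$. The weights increase strictly along the chain, so $k \le d$. If the chain hits $\cS$, its net effect is to replace one or more members of $\cS$ by the single, strictly heavier coalition $C_k$.

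\begin{lemma}\label{lem:permanent}
If no chain hits $\cS$, then every state reachable from $\cS$ by improvement steps contains $\cS$.
\end{lemma}

\begin{proof}
Let $\cR$ be the set of last coalitions of chains for $\cS$. By assumption, all of them are free. We show by induction on the number of steps that every reachable state $\cS'$ satisfies
\[
\cS \subseteq \cS' \subseteq \cS \cup \cR .
\]
This holds for $\cS' = \cS$. Suppose it holds for $\cS'$, and let $C$ be blocking for $\cS'$. By Lemma~\ref{lem:step}(b), $C$ is a chain by itself, or it extends a chain that ends in some $P \in \cS' \setminus \cS \subseteq \cR$. In both cases $C \in \cR$. Thus $C$ is free, and by Lemma~\ref{lem:step}(a) its insertion deletes no member of $\cS$. \qed
\end{proof}

We now construct the sequence. As long as the current state $\cS$ is not stable, we play a round of one of two types.
\begin{description}
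\item[Replacement.] If some chain hits $\cS$, insert the coalitions of any such chain in order.
\item[Addition.] Otherwise, insert any blocking coalition.
\end{description}

There are at most $n$ additions. Indeed, the coalition inserted in an addition is a chain of length one and hence free, so an addition starts in a state of size at most $n-1$. Suppose one addition starts in $\cS$ and a later one in $\cS'$. By Lemma~\ref{lem:permanent}, all states from $\cS$ to $\cS'$ contain $\cS$. The step that produces $\cS'$ inserts a coalition that is absent from the preceding state, and hence from $\cS$. Therefore $|\cS'| > |\cS|$, which proves the claim.

To count replacements, let $h(C) \in \{0,\ldots,d-1\}$ be the number of distinct weights larger than $w(C)$, and let
\[
\Phi(\cS) = \sum_{C \in \cS} h(C) \;\ge\; 0 .
\]
Initially $\Phi \le n(d-1)$. An addition raises $\Phi$ by at most $d-1$. A replacement lowers $\Phi$ by at least $1$, since it trades at least one coalition for a single heavier one. Hence there are at most $2n(d-1)$ replacements, each with at most $d$ steps. The process thus reaches a stable state after at most $2n(d-1)d + n \le 2nd^2$ steps.

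Finally, for fixed $\cS$, whether $C$ may follow $P$ in a chain depends only on the pair $(P,C)$. A breadth-first search on $\cC$, started from the blocking coalitions of $\cS$, therefore finds a hitting chain or shows that there is none. It makes $O(m^2)$ tests of whether a coalition is blocking, and each test is a scan of the rules. Since there are at most $2nd$ rounds, the total time is polynomial. \qed
\end{proof}

\subsection{Games without Generation Rules}

The embeddings of socially stable, considerate and friendship matching in~\cite{HW14} have $T = \emptyset$. For such games the procedure needs no lookahead.

\begin{corollary}\label{cor:local}
Let $T = \emptyset$ and let the domination rules be consistent. Suppose that each step inserts a blocking coalition that overlaps a current coalition if there is one, and an arbitrary blocking coalition otherwise. Then a stable state is reached from any initial state within $2nd$ steps.
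\end{corollary}

\begin{proof}
The last coalition of a chain for $\cS$ is self-generating, and it is absent and undominated in a superset of $\cS$. So it is blocking for $\cS$ itself. Hence, if some chain hits $\cS$, then a chain of length one does. The dynamics are therefore a run of the procedure above with one step per round, and there are at most $2n(d-1)+n \le 2nd$ rounds. \qed
\end{proof}

\begin{thebibliography}{8}

\bibitem{AGMRV11}
H.~Ackermann, P.~Goldberg, V.~Mirrokni, H.~R{\"o}glin, and B.~V{\"o}cking.
\newblock Uncoordinated two-sided matching markets.
\newblock {\em SIAM J. Comput.}, 40(1):92--106, 2011.

\bibitem{ABH13}
E.~Anshelevich, O.~Bhardwaj, and M.~Hoefer.
\newblock Friendship and stable matching.
\newblock In {\em Proc.\ 21st ESA}, pages 49--60, 2013.

\bibitem{AV09}
E.~Arcaute and S.~Vassilvitskii.
\newblock Social networks and stable matchings in the job market.
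\newblock In {\em Proc.\ 5th WINE}, pages 220--231, 2009.

\bibitem{AIKMP13}
G.~Askalidis, N.~Immorlica, A.~Kwanashie, D.~Manlove, and E.~Pountourakis.
\newblock Socially stable matchings in the hospitals/residents problem.
\newblock In {\em Proc.\ 13th WADS}, pages 85--96, 2013.

\bibitem{H13}
M.~Hoefer.
\newblock Local matching dynamics in social networks.
\newblock {\em Inf.\ Comput.}, 222:20--35, 2013.

\bibitem{HVW18}
M.~Hoefer, D.~Vaz, and L.~Wagner.
\newblock Dynamics in matching and coalition formation games with structural constraints.
\newblock {\em Artif.\ Intell.}, 262:222--247, 2018.

\bibitem{HW14}
M.~Hoefer and L.~Wagner.
\newblock Matching dynamics with constraints.
\newblock arXiv:1409.4304, 2014.

\bibitem{RV90}
A.~Roth and J.~Vande Vate.
\newblock Random paths to stability in two-sided matching.
\newblock {\em Econometrica}, 58(6):1475--1480, 1990.

\end{thebibliography}

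\end{document}
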